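\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Large deviations of the Hastings--Levitov model by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Berestycki, Guskov and
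Viklund for the driving measures of the Hastings--Levitov HL(0) model. Sorting
$n$ independent uniform points of the space-time cylinder by their times produces
an HL(0) driving measure. Among all driving measures, this one is nearest to the
empirical measure of the points, and it is independent of its distance to that
empirical measure. The first fact carries over the lower bound in Sanov's theorem
and the second carries over the upper bound, with no change in the rate function.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Hastings--Levitov model}

\subsubsection*{Conformal maps and driving measures}
In the HL$(0)$ model \cite{HL}, a planar cluster is grown from the unit disc by
composing independent random rotations of one slit map. Let $\varphi$ map
$\Delta=\{|z|>1\}$ conformally onto $\Delta\smallsetminus[1,1+\eps]$, with
$\varphi(z)\sim e^{c}z$ at infinity, where
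\[
 c=c(\eps)=\log\Big(1+\frac{\eps^2}{4(1+\eps)}\Big)\sim\frac{\eps^2}{4}.
\]
Take independent uniform angles $\theta_1,\theta_2,\ldots$ in
$S^1=\mathbb{R}/2\pi\mathbb{Z}$ and put
$\varphi_k(z)=e^{i\theta_k}\varphi(e^{-i\theta_k}z)$. The cluster of $n$ particles
is the complement of $\varphi_1\circ\cdots\circ\varphi_n(\Delta)$. It is also the
hull generated at time $nc$ by the Loewner--Kufarev equation with driving measure
\begin{equation}\label{eq:mu}
 \mu_\eps(d\theta,dt)=\sum_{k=1}^n\delta_{\theta_k}(d\theta)\,
 \one_{[(k-1)c,\,kc)}(t)\,dt,
\end{equation}
see \cite[Section~1.1]{BGV}. Formula \eqref{eq:mu} is all that we use about the
model.

\subsubsection*{Small particles}
Fix $T>0$, and let $n=n(\eps)$ be any integers with $nc\to T$ as $\eps\to0$.
Denote by $\cN_T$ the set of Borel measures on $S^1\times[0,T]$ whose time marginal
is Lebesgue measure, with the weak topology. To regard $\mu_\eps$ as an element of
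$\cN_T$, we cut it off at time $T$ if $nc>T$, and extend it up to time $T$ if
$nc<T$. Any measurable rule for the extension will do, for instance adding further
particles.

\subsection{The large deviation principle}

\subsubsection*{LDP for the driving measures}
Put $\mu_0=d\theta\,dt/2\pi$. The \emph{Loewner--Kufarev entropy} of
$\rho\in\cN_T$ is
\begin{equation}\label{eq:H}
 \cH(\rho)=\int g\log g\,d\mu_0\quad\text{if }\rho=g\,\mu_0,
 \qquad \cH(\rho)=+\infty\quad\text{if }\rho\not\ll\mu_0 .
\end{equation}
Our purpose is to give a simple proof of the following large deviation principle
(LDP).

\begin{theorem}[Berestycki, Guskov and Viklund {\cite[Theorem~1.1]{BGV}}]
\label{thm:main}
The function $\cH:\cN_T\to[0,\infty]$ is convex and has compact level sets. For
every closed set $C$ and every open set $O$ in $\cN_T$,
\begin{align*}
 \textup{(i)}\quad&\limsup_{\eps\to0}\frac{\eps^2}{4}\log\PP(\mu_\eps\in C)
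   \le-\inf_C\cH,\\
 \textup{(ii)}\quad&\liminf_{\eps\to0}\frac{\eps^2}{4}\log\PP(\mu_\eps\in O)
   \ge-\inf_O\cH .
\end{align*}
\end{theorem}

\begin{remark}
Uniformity of the angles is never used below. If they have an arbitrary common law
$\lambda$, as in the anisotropic model of \cite{JST}, then all statements and
proofs hold as written with $\mu_0=\lambda(d\theta)\,dt$.
\end{remark}

\subsubsection*{Comparison with an empirical measure}
We deduce the theorem from a comparison that holds for each fixed $n$. Let $\cM_1$
be the space of Borel probability measures on the cylinder $Z=S^1\times[0,1]$, and
let $d$ be the Kantorovich--Rubinstein distance on $\cM_1$, see \eqref{eq:d}.
Consider
\[
 \nu_n=\sum_{k=1}^n\delta_{\theta_k}(d\theta)\,
 \one_{[\frac{k-1}{n},\frac kn)}(t)\,dt
 \qquad\text{and}\qquad
 L_n=\frac1n\sum_{k=1}^n\delta_{X_k},
\]
where $X_1,\ldots,X_n$ are independent points of $Z$ with law $\mu_0$. The measure
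$\nu_n$ is \eqref{eq:mu} in the case $nc=T=1$.

\begin{proposition}\label{prop:comparison}
For all $n\ge1$, $r\ge0$ and non-empty $A\subset\cN_1$,
\[
 \PP\big(d(L_n,A)\le r/2\big)\;\le\;\PP\big(d(\nu_n,A)\le r\big)
 \;\le\;2\,\PP\big(d(L_n,A)\le r+n^{-1/2}\big).
\]
\end{proposition}

The two outer terms are governed by Sanov's theorem for i.i.d.\ samples, whose rate
function is already given by \eqref{eq:H}. No other large deviation result is
needed.

\subsubsection*{Earlier work}
The proof in \cite[Section~3.1]{BGV} also takes Sanov's theorem as its input, and
its work lies in incorporating the time variable. It averages $\mu_\eps$ over $m$
time blocks, decouples the blocks by an exponential equivalence, and combines their
LDPs through the product rule and the contraction principle. It then lets
$m\to\infty$ by the theorem on exponentially good approximations, and shows that
the resulting variational expression equals $\cH$.

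As a statement about independent marks at deterministic positions,
Theorem~\ref{thm:main} has older relatives, due to Michel and Robert \cite{MR} for
Young measures, to Dembo and Zajic \cite{DZa} for partial sum processes, and to
Boucher, Ellis and Turkington \cite{BET} for block averages. A general version,
from which the theorem can be deduced, is \cite[Proposition~3.2]{Leo}. There
L\'eonard computes the limiting log-Laplace transform, applies the
Dawson--G\"artner projective limit method, and identifies a Legendre transform with
the entropy restricted to measures with the given marginal.
Proposition~\ref{prop:comparison} replaces both schemes: there are no blocks, no
approximating LDPs, and no new rate function to identify.

The closest arguments to ours concern random permutations. Trashorras
\cite[Section~2]{Tra} projects an i.i.d.\ empirical measure, in a Wasserstein
distance, onto a finite set of measures with prescribed marginals, and obtains the
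large deviation lower bound from the nearest point property. The left inequality in
Proposition~\ref{prop:comparison} is that idea in the present setting. For the
upper bound he uses a second coupling and a covering argument. Borga, Das,
Mukherjee and Winkler \cite{BDMW} apply Sanov's theorem to the points whose sorting
defines a permutation, and obtain a rate function in the form of an infimum. What
we add is the observation that for driving measures the projection is explicit and
\emph{independent of the distance to it}. One coupling then gives both bounds.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the metric and states Sanov's theorem.
Proposition~\ref{prop:comparison} and Theorem~\ref{thm:main} are proved in
Section~\ref{sec:proof}. Section~\ref{sec:sanov}, which a reader who grants Sanov's
theorem can skip, recalls its classical proof, so that the whole argument can be
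checked from first principles.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Kantorovich--Rubinstein distance}
The distance between two points of $Z$ is taken to be the arc distance between
their angles plus the distance between their times. Writing $\nu(f)=\int f\,d\nu$,
set
\begin{equation}\label{eq:d}
 d(\nu,\nu')=\sup\{\nu(f)-\nu'(f):\ f:Z\to\mathbb{R}\text{ is $1$-Lipschitz}\},
 \qquad \nu,\nu'\in\cM_1 .
\end{equation}
Since $Z$ is compact, $\cM_1$ is weakly compact and $d$ metrizes its weak topology
\cite[Chapter~11]{Dud}. Taking the time marginal is a continuous affine operation,
so $\cN_1$ is a compact convex subset of $\cM_1$.

\subsection{Sanov's theorem}
We use \eqref{eq:H} to define $\cH$ on all of $\cM_1$.

\begin{theorem}[Sanov; see {\cite[Section~6.2]{DZ}}]\label{thm:sanov}
The function $\cH:\cM_1\to[0,\infty]$ is convex and has compact level sets. For
every closed set $C$ and every open set $O$ in $\cM_1$,
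\[
 \limsup_{n\to\infty}\frac1n\log\PP(L_n\in C)\le-\inf_C\cH,\qquad
 \liminf_{n\to\infty}\frac1n\log\PP(L_n\in O)\ge-\inf_O\cH .
\]
\end{theorem}

\section{Proof of the LDP}\label{sec:proof}

\subsection{Proof of Proposition~\ref{prop:comparison}}
List the points $X_1,\ldots,X_n$ in order of increasing time as
\[
 (\theta_1,U_1),\ldots,(\theta_n,U_n),\qquad U_1<\cdots<U_n\quad\text{a.s.}
\]
The sorting permutation depends only on the times. Hence the sorted angles are
still i.i.d.\ with their original law, and they are independent of
$(U_1,\ldots,U_n)$. We may therefore build $\nu_n$ from these angles. For
$0<t\le1$ put $\Theta(t)=\theta_{\lceil nt\rceil}$ and
$U(t)=U_{\lceil nt\rceil}$, so that
\begin{equation}\label{eq:rep}
 \nu_n(f)=\int_0^1f(\Theta(t),t)\,dt,\qquad
 L_n(f)=\int_0^1f(\Theta(t),U(t))\,dt .
\end{equation}
The random variable $D=\int_0^1|U(t)-t|\,dt$ is a function of the times, and so is
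independent of $\nu_n$.

\begin{lemma}\label{lem:nearest}
We have $d(L_n,\nu_n)\le D\le d(L_n,\rho)$ for every $\rho\in\cN_1$. Moreover,
$\PP(D\le n^{-1/2})\ge1/2$.
\end{lemma}

\begin{proof}
The first inequality is immediate from \eqref{eq:rep}. The second is the classical
computation of the transport distance on a line \cite{Val}. Let
$F(s)=L_n(S^1\times[0,s])$. Since $U(t)\le s$ if and only if $t\le F(s)$,
\[
 D=\int_0^1\!\!\int_0^1\big|\one_{\{U(t)\le s\}}-\one_{\{t\le s\}}\big|\,ds\,dt
  =\int_0^1|F(s)-s|\,ds .
\]
The function $f(\theta,t)=\int_t^1\sgn(F(s)-s)\,ds$ is $1$-Lipschitz, and
$\rho(S^1\times[0,s])=s$. By Fubini's theorem,
\[
 d(L_n,\rho)\ge L_n(f)-\rho(f)=\int_0^1\sgn(F(s)-s)\,(F(s)-s)\,ds=D .
\]
Finally, $nF(s)$ is binomial with parameters $n$ and $s$, so
$\EE|F(s)-s|\le\sqrt{s(1-s)/n}$. Thus $\EE D\le\frac12n^{-1/2}$, and Markov's
inequality gives the last claim.
\end{proof}

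As $A\subset\cN_1$, the lemma and the triangle inequality give
\[
 d(\nu_n,A)\le D+d(L_n,A)\le2\,d(L_n,A),
\]
which proves the left inequality of the proposition. They also give
$d(L_n,A)\le d(\nu_n,A)+D$. By independence,
\[
 \PP\big(d(L_n,A)\le r+n^{-1/2}\big)
 \ge\PP\big(d(\nu_n,A)\le r\big)\,\PP\big(D\le n^{-1/2}\big)
 \ge\tfrac12\,\PP\big(d(\nu_n,A)\le r\big),
\]
which is the right inequality. \qed

\begin{remark}
The measures $L_n$ and $\nu_n$ are not exponentially equivalent. Indeed, $\cH$ is
finite at some points outside $\cN_1$, so for small $r$ the probability that
$d(L_n,\cN_1)>r$ decays only at a finite exponential rate. It is independence that
makes the crude bound $1/2$ sufficient.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent$\mathbf{1^\circ.}$ \emph{Normalization.}
Dividing time and mass by $T$ is an affine homeomorphism from $\cN_T$ to $\cN_1$
which divides $\cH$ by $T$. We keep the name $\mu_\eps$ for the rescaled measure.
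Since $n\eps^2/4\to T$, it suffices to prove the theorem in $\cN_1$ with $1/n$ in
place of $\eps^2/4$. Convexity of $\cH$ and compactness of its level sets pass from
$\cM_1$ to the compact convex subset $\cN_1$.

Each particle now lasts for time $a/n$, where $a=nc/T\to1$. We claim that, for all
values of the angles,
\begin{equation}\label{eq:round}
 d(\mu_\eps,\nu_n)\le\eta:=16\,|a-1|\longrightarrow0 .
\end{equation}
Let $f$ be $1$-Lipschitz. After subtracting a constant, $|f|\le\pi+1<5$. Discarding
a mass of at most $|a-1|$ from each measure turns $\mu_\eps(f)$ and $\nu_n(f)$ into
the integrals of $af(\Theta(t),at)$ and $f(\Theta(t),t)$ over
$0<t<\min(1,1/a)$. These integrands differ by at most $6|a-1|$, and
\eqref{eq:round} follows.

\medskip
\noindent$\mathbf{2^\circ.}$ \emph{Upper bound.}
Let $C\subset\cN_1$ be closed and non-empty, and let $b<\inf_C\cH$. The compact
sets $C$ and $\{\nu\in\cM_1:\cH(\nu)\le b\}$ are disjoint. Hence, for some $r>0$,
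we have $\cH>b$ on the closed set $\{\nu\in\cM_1:d(\nu,C)\le r\}$. As soon as
$\eta+n^{-1/2}\le r$, \eqref{eq:round} and Proposition~\ref{prop:comparison} give
\[
 \PP(\mu_\eps\in C)\le\PP\big(d(\nu_n,C)\le\eta\big)
 \le2\,\PP\big(d(L_n,C)\le r\big).
\]
By Theorem~\ref{thm:sanov}, $\limsup\frac1n\log\PP(\mu_\eps\in C)\le-b$. Letting
$b\uparrow\inf_C\cH$ proves (i).

\medskip
\noindent$\mathbf{3^\circ.}$ \emph{Lower bound.}
Let $O$ be open in $\cN_1$ and let $\rho\in O$. Choose $r>0$ so that $O$ contains
every element of $\cN_1$ at distance at most $3r$ from $\rho$. As soon as
$\eta\le r$, \eqref{eq:round} and Proposition~\ref{prop:comparison} give
\[
 \PP(\mu_\eps\in O)\ge\PP\big(d(\nu_n,\rho)\le2r\big)
 \ge\PP\big(d(L_n,\rho)<r\big).
\]
By Theorem~\ref{thm:sanov}, $\liminf\frac1n\log\PP(\mu_\eps\in O)\ge-\cH(\rho)$.
Taking the supremum over $\rho\in O$ proves (ii). \qed

\section{Proof of Sanov's theorem on the cylinder}\label{sec:sanov}
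Nothing in this section is new. It combines a form of the Donsker--Varadhan
variational formula with Chernoff's bound and Cram\'er's change of measure; compare
\cite[Section~3.2]{DS} and \cite[Section~6.2]{DZ}.

\medskip
\noindent$\mathbf{1^\circ.}$ \emph{The entropy.}
Put $J_f(\nu)=\nu(f)-\mu_0(e^f)+1$. We first show that
\begin{equation}\label{eq:var}
 \cH(\nu)=\sup\{J_f(\nu):f\text{ continuous on }Z\},\qquad\nu\in\cM_1 .
\end{equation}
Integrating the pointwise inequality $gf-e^f+1\le g\log g-g+1$ against $\mu_0$
gives $J_f\le\cH$. For the converse we may allow all bounded Borel $f$ in the
supremum, because each is a $(\nu+\mu_0)$-a.e.\ limit of uniformly bounded
continuous functions. If $\mu_0(E)=0<\nu(E)$ for some $E$, take $f=M\one_E$ and let
$M\to\infty$. If $\nu=g\mu_0$, let $f$ be $\log g$ truncated to $[-M,M]$. As $M$
grows from $0$ to $\infty$, the function $gf-e^f+1$ increases from $0$ to
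$g\log g-g+1$, so $J_f(\nu)\to\cH(\nu)$ by monotone convergence.

By \eqref{eq:var}, $\cH$ is non-negative, convex and lower semicontinuous. Its
level sets are compact because $\cM_1$ is.

\medskip
\noindent$\mathbf{2^\circ.}$ \emph{Upper bound.}
For continuous $f$ and $x=\mu_0(e^f)$ we have
$\EE\,e^{nJ_f(L_n)}=(xe^{1-x})^n\le1$, whence $\PP(J_f(L_n)>b)\le e^{-nb}$. Let $C$
be closed and $b<\inf_C\cH$. By \eqref{eq:var}, the open sets $\{J_f>b\}$ cover the
compact set $C$, so a finite number $N$ of them do. Thus
$\PP(L_n\in C)\le Ne^{-nb}$ for all $n$, which gives the upper bound.

\medskip
\noindent$\mathbf{3^\circ.}$ \emph{Lower bound.}
Let $O$ be open, let $\nu=g\mu_0\in O$ have finite entropy, and let $\delta>0$.
Then $\log g\in L^1(\nu)$ and $\nu(\log g)=\cH(\nu)$. Consider the event
\[
 E_n=\{L_n\in O,\ L_n(\log g)\le\cH(\nu)+\delta\}\subset Z^n .
\]
Apply the law of large numbers to $\log g$ and to the finitely many continuous
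functions defining a weak neighbourhood of $\nu$ inside $O$. It shows that
$\nu^{\otimes n}(E_n)\to1$. The density of $\nu^{\otimes n}$ with respect to
$\mu_0^{\otimes n}$ is $e^{nL_n(\log g)}$, so
\[
 \PP(L_n\in O)\ge\mu_0^{\otimes n}(E_n)
 \ge e^{-n(\cH(\nu)+\delta)}\,\nu^{\otimes n}(E_n).
\]
Since $\nu$ and $\delta$ were arbitrary, the lower bound follows. \qed

\end{document}
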